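\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Fb}{\overline F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sY}{\mathsf Y}
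\newcommand{\sJ}{\mathsf J}

\title{Signed overlap measures without regularity conditions: Total variation, optimal filters and minimax prediction risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When dimension and sample size grow proportionally, the prediction risk of a spectral regression estimator converges to a quadratic functional of its filter. Stark, K\"ostenberger and D\"ornemann represented this functional by a finite signed measure under three regularity conditions, which exclude hard edges, population spectra accumulating at zero, and critical signals. We show that none of these conditions is needed. The representing measure is always finite, and its total variation is at most nine times the norm of the associated bilinear form. This extends the risk formula to discontinuous filters, including principal component regression. We then diagonalize the risk and compute its infimum over all filters for arbitrary covariance and signal: the optimal prediction error is an explicit harmonic mean with respect to the Marchenko--Pastur law. Finally, for Gaussian data with unknown population eigenvectors, we prove that this value is the exact asymptotic minimax risk among all predictors, spectral or not.
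\end{abstract}

\section{Introduction}

Ridge regression, gradient descent and principal component regression (PCR) all apply a scalar filter to the eigenvalues of the sample covariance matrix. The squared bias of such an estimator is an integral against a signed measure on pairs of sample eigenvalues, the \emph{eigenvector-overlap measure} of Green and Romanov \cite{GR}. Stark, K\"ostenberger and D\"ornemann \cite{SKD} discovered that in dimension $p$ the total variation of this measure can grow almost like $\sqrt p$, so that it need not converge weakly. They proved instead that the associated bilinear forms converge to a bounded bilinear form $B$.

A bounded bilinear form on continuous functions need not come from a measure. The representation
\begin{equation}\label{eq:rep}
B(g,h)=\int g(s)h(t)\,d\sK(s,t),\qquad \|\sK\|_{\TV}<\infty,
\end{equation}
is the main theorem of \cite{SKD} (Theorem~5.2 there), and it is obtained under three additional regularity conditions. The same conditions enter the criteria of \cite{SKD} for the optimality of ridge regression and of minimum-norm interpolation. When these criteria fail, the optimal risk is not identified. This leads to the following problem.

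\begin{question}
Is the limiting risk always represented by a finite measure, and how small can the prediction risk be?
\end{question}

We answer both parts. The proof of \eqref{eq:rep} in \cite{SKD} rests on H\"older estimates near the points where the Marchenko--Pastur density vanishes. We use monotonicity instead. For a signal concentrated at one population eigenvalue, the off-diagonal density of $\sK$ is the difference quotient of a difference of two monotone functions, and its absolute integral can be bounded by contour integration and the Cauchy--Schwarz inequality. The bound is uniform in the eigenvalue, so it can be averaged over an arbitrary signal.

\paragraph*{Contribution}
\begin{enumerate}
\item Theorem~\ref{thm:main} proves \eqref{eq:rep} with no regularity condition, together with
\[
\|B\|\le\|\sK\|_{\TV}\le 9\|B\|.
\]
The constant $9$ cannot be replaced by any number below $2$. We do not determine the best constant.

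\item Theorem~\ref{thm:disc} extends the risk formula to discontinuous and design-dependent filters. This covers PCR, the estimator for which the overlap measure was introduced.

\item Theorem~\ref{thm:oracle} gives the smallest limiting risk $R_\star$ of a spectral filter in closed form and describes the filters that approach it. The optimality criteria of \cite{SKD} follow without their regularity conditions.

\item Theorem~\ref{thm:minimax} shows that, for Gaussian design and nondegenerate Gaussian noise, $R_\star$ is the asymptotic minimax risk among \emph{all} predictors when the population eigenvectors are unknown.
\end{enumerate}

\paragraph*{Related work}
The convergence of the bilinear forms and the formula for $\sK$ are due to \cite{SKD}, which builds on the deterministic equivalents of \cite{SD}. We take both as our starting point. Limiting risk formulas for PCR were derived in \cite{GR} under spiked-covariance and edge-regularity assumptions. That derivation uses the weak-convergence step disproved in \cite{SKD}, and the replacement given in \cite{SKD} treats continuous filters. Cheng \cite{Cheng} obtains nonasymptotic, dimension-free risk approximations for analytic filters; related formulas appear in \cite{VPY}. Our description of the boundary values of the Marchenko--Pastur equation follows the ideas of Silverstein and Choi \cite{SC} and Biane \cite{Biane}.

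Optimal ridge tuning for isotropic random signals is found in \cite{DW}. Lecoiu, Mukherjee and Sur \cite{LMS} determine the optimal filter in finite-spike models. For general covariances, Lu, Goodhill and Hu \cite{LGH} approach the optimal filter from data by minimizing the leave-one-out error over Krylov spaces, and they note that closed forms were known only in the isotropic and spiked cases. Their leave-one-out recursion and the resolvent comparison \cite[Lemma~3.1]{SD} are close relatives of our identity \eqref{eq:diag}; see Remark~\ref{rem:loo}. The optimality statements of \cite{SKD,LMS,LGH} compare spectral estimators with one another. For isotropic Gaussian designs, Dicker \cite{Dicker} proved that ridge regression is asymptotically minimax over spheres among all estimators. Theorem~\ref{thm:minimax} is the counterpart of his result for arbitrary population spectra and signal alignments.

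\section{Preliminaries}\label{sec:prelim}

For $z\in\mathbb C^+=\{\Im z>0\}$ we write $r_z(s)=(s-z)^{-1}$, and $m_\nu(z)=\int r_z\,d\nu$ is the Stieltjes transform of a finite measure $\nu$. Vectors carry the Euclidean norm and matrices the operator norm. The norm $\|B\|$ of a bilinear form on $C([0,M];\mathbb C)$ is the supremum of $|B(g,h)|$ over $\|g\|_\infty,\|h\|_\infty\le1$. We put $D(s)=(s,s)$ and denote the diagonal of $[0,M]^2$ by $\Delta$.

We observe $X=Z_n\Sigma_n^{1/2}\in\mathbb R^{n\times p}$ and $y=X\beta_n+\varepsilon$. The entries of $\varepsilon$ are i.i.d., independent of $X$, and centered with variance $\sigma^2\ge0$. Throughout, we use the basic assumptions of \cite[Theorem~5.1]{SKD}.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item $p/n\to\gamma\in(0,\infty)$.
\item The entries of $Z_n$ are real and independent, with mean zero, variance one and uniformly bounded eighth moments.
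\item The matrices $\Sigma_n$ are deterministic and positive semidefinite, and $\sup_n\|\Sigma_n\|<\infty$.
\item The empirical spectral measures $H_n$ of $\Sigma_n$ converge weakly to $H$, and $H((0,\infty))>0$.
\item The vectors $\beta_n\ne0$ are deterministic and $\|\beta_n\|\to\tau>0$. The probability measures $G_n$ defined by $\int g\,dG_n=\|\beta_n\|^{-2}\beta_n^\top g(\Sigma_n)\beta_n$ converge weakly to $G$.
\end{enumerate}
\end{assumption}

Set $t_*=\max(\supp G\cup\supp H)$, $S_n=X^\top X/n$ and $\underline S_n=XX^\top/n$. A filter $f$ defines the estimator $\hat\beta(f)=f(S_n)X^\top y/n$, with residual function $\varphi_f(s)=1-sf(s)$ and excess risk
\[
\mathrm R_n(f)=\E\bigl[\|\Sigma_n^{1/2}(\hat\beta(f)-\beta_n)\|^2\mid X\bigr].
\]
Define a bilinear form $B_n$ and positive measures $\sQ_n,\sN_n$ by
\[
B_n(g,h)=\frac{\beta_n^\top g(S_n)\Sigma_nh(S_n)\beta_n}{\|\beta_n\|^2},\quad
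\int g\,d\sQ_n=\frac{\tr\{\Sigma_ng(S_n)\}}p,\quad
\int g\,d\sN_n=\frac{\beta_n^\top g(S_n)\beta_n}{\|\beta_n\|^2}.
\]
For every filter, possibly depending on $X$, the bias--variance decomposition reads
\begin{equation}\label{eq:bv}
\mathrm R_n(f)=\|\beta_n\|^2B_n(\varphi_f,\varphi_f)+\sigma^2\frac pn\int sf(s)^2\,d\sQ_n(s).
\end{equation}

Almost surely, the empirical spectral measure of $\underline S_n$ converges weakly to the companion Marchenko--Pastur law $\Fb$ \cite{Pan}. Let $v=m_{\Fb}$. We mostly work with $\omega=-1/v$, which maps $\mathbb C^+$ to $\mathbb C^+$. In terms of $\omega$, the Marchenko--Pastur equation is
\begin{equation}\label{eq:mp}
\frac z{\omega(z)}=1-\gamma\int\frac t{t-\omega(z)}\,dH(t).
\end{equation}
Both $v$ and $\omega$ extend continuously to $(0,\infty)$ (Lemma~\ref{lem:omega}), and $\Fb$ has density $\pi^{-1}\Im v$ there.

The following known results are our probabilistic input. They are Lemmas~5.1 and~C.1 and Theorem~5.1 of \cite{SKD}, and Proposition~2.1 and Remark~2.2 of \cite{SD}, rewritten in terms of $\omega$.

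\begin{proposition}[\cite{SKD,SD}]\label{prop:known}
Under Assumption~\ref{ass} there is a constant $M$, depending on $(\Sigma_n)$ only through an upper bound on $\sup_n\|\Sigma_n\|$, such that the following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item The spectrum of $S_n$ lies in $[0,M]$ for all large $n$.
\item $\sQ_n$ and $\sN_n$ converge weakly to measures $\sQ$ and $\sN$ on $[0,M]$ with
\begin{equation}\label{eq:QN}
1+\gamma m_{\sQ}(z)=\frac{\omega(z)}z,\qquad m_{\sN}(z)=\frac{\omega(z)}z\int\frac{dG(t)}{t-\omega(z)}.
\end{equation}
\item $B_n(g,h)\to B(g,h)$ for all $g,h\in C([0,M];\mathbb C)$. Here $B$ is the unique bounded bilinear form such that, for distinct $\zeta,\xi\in\mathbb C^+$,
\begin{equation}\label{eq:L}
B(r_\zeta,r_\xi)=\frac{\omega(\zeta)\omega(\xi)}{\zeta\xi}\,\frac{\omega(\zeta)-\omega(\xi)}{\zeta-\xi}\int\frac{t\,dG(t)}{\{t-\omega(\zeta)\}\{t-\omega(\xi)\}}.
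\end{equation}
\end{enumerate}
\end{proposition}

For $\theta\in[0,t_*]$, replace one eigenvalue of $\Sigma_n$ by $\theta$ and take the corresponding eigenvector as signal. This gives a model with the same $\gamma$, $H$ and $M$, and with $G=\delta_\theta$. Hence there is a probability measure $\sN_\theta$ on $[0,M]$ with
\begin{equation}\label{eq:Ntheta}
m_{\sN_\theta}(z)=\frac{\omega(z)}{z\{\theta-\omega(z)\}}.
\end{equation}
It depends weakly continuously on $\theta$, and $\sN_0=\delta_0$. We have $\sN=\int\sN_\theta\,dG(\theta)$, and we define
\[
\sC=\int\theta\,\sN_\theta\,dG(\theta).
\]
Comparing Stieltjes transforms shows that this is the measure $\sC$ of \cite{SKD}.

\section{The limiting overlap measure}\label{sec:measure}

As in \cite{SKD}, let $\mu=\sC+\sQ$ and $\rho=d\sC/d\mu$. Put $\kappa(s,t)=\{\rho(s)-\rho(t)\}/(s-t)$ for $s\ne t$, and $\kappa(s,s)=0$. Whenever $\kappa\in L^1(\mu\otimes\mu)$, we can define $\ell(s)=\int\kappa(s,t)\,d\mu(t)$ and
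\begin{equation}\label{eq:K}
\sK=\gamma\kappa\,(\mu\otimes\mu)+D_\#\bigl((\rho-\gamma\ell)\mu\bigr).
\end{equation}
In \cite{SKD}, the integrability of $\kappa$ and the representation \eqref{eq:rep} are proved under the following conditions (Assumptions~5.2--5.4 there).
\begin{enumerate}[label=(R\arabic*)]
\item $\supp H\setminus\{0\}$ is bounded away from zero, and $\gamma H((0,\infty))\ne1$.
\item $\omega(s)\notin\supp H$ at every $s>0$ in $\supp\Fb$ where the density of $\Fb$ vanishes.
\item $\omega(s)\notin\supp G$ at every such $s$.
\end{enumerate}
These exclude, for instance, well-conditioned square designs, population eigenvalues accumulating at zero, and a signal on a spike at the detection threshold. Our main theorem dispenses with all three.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Then $\kappa\in L^1(\mu\otimes\mu)$, and the finite signed measure $\sK$ in \eqref{eq:K} satisfies \eqref{eq:rep} for all $g,h\in C([0,M];\mathbb C)$. Its restriction to the diagonal is nonnegative, and
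\begin{equation}\label{eq:tv}
\|B\|\le\|\sK\|_{\TV}\le3\int t\,dG(t)+6\,\sK(\Delta)\le9\min\{\|B\|,t_*\}.
\end{equation}
\end{theorem}

No such comparison holds before the limit: in the example of \cite[Proposition~4.2]{SKD}, $\|B_n\|$ is bounded while the total variation is at least of order $p^{1/2-\epsilon}$. The next example shows that \eqref{eq:tv} is optimal up to the value of the constant.

\begin{example}\label{ex:two}
Let $p=n$, $\|\beta_n\|=1$ and $\Sigma_n=I-(1-\theta)\beta_n\beta_n^\top$ with $0<\theta<1$. Then (R1) fails, $t_*=1$ and $\|B\|\le1$. The definition of $B_n$ gives
\[
\sK=D_\#\sN-(1-\theta)\,\sN\otimes\sN .
\]
By the proof of Lemma~\ref{lem:mono} below, an atom of $\sN=\sN_\theta$ at zero would require $(1+k_0)^{-1}=1$ for some $k_0>0$, and an atom elsewhere would require $(1-\theta)^{-2}\le1$. Hence $\sN$ has no atoms and $\|\sK\|_{\TV}=2-\theta$, which tends to $2$ as $\theta\downarrow0$.
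\end{example}

Since $\sK$ is a finite measure, the functional
\begin{equation}\label{eq:R}
R(f)=\tau^2\int\varphi_f(s)\varphi_f(t)\,d\sK(s,t)+\sigma^2\gamma\int sf(s)^2\,d\sQ(s)
\end{equation}
is defined for every bounded Borel filter on $[0,M]$. It is the limiting risk well beyond the continuous case.

\begin{theorem}\label{thm:disc}
Suppose that Assumption~\ref{ass} holds. Let $f$ be a bounded Borel function on $[0,M]$, and let $f_n$ be Borel filters that may depend on $X$. Assume that, almost surely, the $f_n$ are eventually uniformly bounded on $[0,M]$ and, for $\mu$-almost every $s>0$,
\[
f_n(s_n)\to f(s)\qquad\text{whenever }s_n\to s.
\]
Then $\mathrm R_n(f_n)\to R(f)$ almost surely. In particular, this holds for $f_n=f$ if the discontinuities of $f$ in $(0,M]$ form a $\mu$-null set.
\end{theorem}

\begin{corollary}[Principal component regression]\label{cor:pcr}
Suppose that Assumption~\ref{ass} holds. Let $f_n(s)=s^{-1}\mathbf 1\{s\ge c_n\}$, where the thresholds $c_n$ may depend on $X$ and converge almost surely to a constant $c>0$ with $\sC(\{c\})=0$. Then, almost surely,
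\[
\mathrm R_n(f_n)\to\tau^2\,\sK\bigl([0,c)^2\bigr)+\sigma^2\gamma\int_{[c,M]}\frac{d\sQ(s)}s .
\]
The hypotheses are satisfied if $\Im v(c)>0$ and $c_n$ is the $k_n$-th largest eigenvalue of $S_n$, where $k_n/n\to\Fb([c,\infty))$.
\end{corollary}

\section{Optimal filters and minimax prediction risk}\label{sec:optimal}

We now minimize \eqref{eq:R}. The relevant object is the positive measure
\[
\sY(ds)=\tau^2s\,\sN(ds)+\sigma^2\Fb(ds),
\]
which describes in the limit how the energy of $y/\sqrt n$ is spread over the spectrum of $\underline S_n$. By \eqref{eq:QN},
\begin{equation}\label{eq:Y}
m_{\sY}(z)=m_\Lambda(\omega(z)),\qquad\text{where}\qquad\Lambda(dt)=\tau^2t\,G(dt)+\sigma^2\delta_0(dt).
\end{equation}
The measure $\Fb$ is concentrated on $\{0\}\cup\{s>0:\Im v(s)>0\}$. On this set, define
\begin{equation}\label{eq:Gamma}
\Gamma(0)=\sigma^2,\qquad\Gamma(s)=\sigma^2+\tau^2\int\frac{t}{|1+tv(s)|^2}\,dG(t)\quad(s>0).
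\end{equation}
Stieltjes inversion in \eqref{eq:Y} gives $\sY=\Gamma\Fb+\sY^\perp$, where $\sY^\perp$ lives on the complement of this set. The singular part $\sY^\perp$ accounts for outlying eigenvalues.

To each $\psi\in C^1([0,M])$ we associate the continuous filter
\begin{equation}\label{eq:fpsi}
f_\psi(s)=-\int\frac{\psi(s)-\psi(t)}{s-t}\,d\Fb(t),
\end{equation}
where the quotient equals $\psi'(s)$ for $t=s$.

\begin{theorem}\label{thm:oracle}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[label=(\alph*)]
\item If $\psi\in C^1([0,M])$ and $\int\psi\,d\Fb=1$, then
\begin{equation}\label{eq:diag}
R(f_\psi)+\sigma^2=\int\psi^2\,d\sY .
\end{equation}
Every polynomial filter equals $f_\psi$ for a polynomial $\psi$ with $\int\psi\,d\Fb=1$.

\item The infimum of $R(f)$ is the same over polynomial, continuous and bounded Borel filters. With the conventions $1/0=\infty$ and $1/\infty=0$, it equals
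\begin{equation}\label{eq:Rstar}
R_\star=\left(\int\frac{d\Fb(s)}{\Gamma(s)}\right)^{-1}-\sigma^2 .
\end{equation}

\item Suppose that $R_\star+\sigma^2>0$, which is automatic if $\sigma>0$. Put $\psi_\star=(R_\star+\sigma^2)/\Gamma$ on the domain of $\Gamma$, and $\psi_\star=0$ elsewhere. For $\psi$ as in (a),
\[
R(f_\psi)-R_\star=\int(\psi-\psi_\star)^2\,d\sY .
\]
\end{enumerate}
\end{theorem}

Thus, if $\psi_\star$ agrees $\sY$-almost everywhere with a $C^1$ function, then \eqref{eq:fpsi} applied to that function is an optimal filter. In general, a sequence $f_{\psi_k}$ is minimizing exactly when $\psi_k\to\psi_\star$ in $L^2(\sY)$.

\begin{remark}\label{rem:loo}
If local spectral moments are replaced by their averages, the recursion in \cite[Section~3.2]{LGH} identifies $\psi(\underline S_n)y$ with the vector of leave-one-out residuals of the filter $f_\psi$. This explains \eqref{eq:diag}, although our proof does not use it. The harmonic mean in \eqref{eq:Rstar} parallels Kolmogorov's formula for the interpolation error of a stationary sequence. For $H=\delta_1$, one finds on the bulk
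\[
\Gamma(s)=\sigma^2+\tau^2\int\frac{ts}{(1-t)s+t(t-1+\gamma)}\,dG(t),
\]
which is rational for finitely supported $G$, in line with the rational filters of \cite{LMS}.
\end{remark}

As a first consequence, Theorems~5.3 and~5.4 of \cite{SKD} give the right optimality criteria also when (R1)--(R3) fail.

\begin{corollary}\label{cor:ridge}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[label=(\alph*)]
\item Let $\sigma>0$, $G(\{0\})<1$ and $\lambda>0$. The ridge filter $(s+\lambda)^{-1}$ attains $R_\star$ if and only if the restrictions of $G$ and $H$ to $(0,\infty)$ are proportional and
\[
\lambda=\frac{\sigma^2\gamma\,H((0,\infty))}{\tau^2\,G((0,\infty))}.
\]
\item Let $\gamma>1$ and $\inf_n\lambda_{\min}(\Sigma_n)>0$, and let $Z_n$ be the upper-left block of one infinite i.i.d.\ array. Then the risk of the minimum-norm interpolator converges almost surely. Its limit equals $R_\star$ if and only if $\sigma=0$ and $G=H$.
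\end{enumerate}
\end{corollary}

It remains to ask whether leaving the class of spectral estimators can help. For Gaussian data it cannot. For $O$ in the orthogonal group $\mathsf O(p)$, let $\E_O$ denote expectation in the model with parameters $(O\Sigma_nO^\top,O\beta_n)$. These pairs are exactly those with the prescribed $H_n$, $G_n$ and $\|\beta_n\|$. Let $x_0$ be an independent test covariate.

\begin{theorem}\label{thm:minimax}
Suppose that Assumption~\ref{ass} holds, that the entries of $Z_n$ and $\varepsilon$ are Gaussian, and that $\sigma>0$. Then
\[
\lim_{n\to\infty}\ \inf_{\hat g}\ \sup_{O\in\mathsf O(p)}\E_O\bigl[\{\hat g(X,y,x_0)-x_0^\top O\beta_n\}^2\bigr]=R_\star ,
\]
where the infimum runs over all measurable predictors.
\end{theorem}

The predictor $\hat g$ may be nonlinear in all of its arguments and may use $H_n$, $G_n$, $\|\beta_n\|$ and $\sigma$. For $\Sigma_n=I$, the value $R_\star$ is the risk of optimally tuned ridge regression, as in \cite{Dicker}. Our lower bound uses both Gaussianity and $\sigma>0$, and we make no minimax claim without them.

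\section{Proofs of the results in Sections~\ref{sec:measure} and~\ref{sec:optimal}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\nu(dt)=\gamma t^2H(dt)$, a nonzero finite measure on $(0,t_*]$. Equation~\eqref{eq:mp} can be written as
\begin{equation}\label{eq:mp2}
z=\omega(z)+\gamma\int t\,dH(t)+\int\frac{d\nu(t)}{\omega(z)-t}.
\end{equation}
Taking imaginary parts gives
\begin{equation}\label{eq:im}
\Im\omega(z)=\Im z+\Im\omega(z)\int\frac{d\nu(t)}{|t-\omega(z)|^2}.
\end{equation}
The first lemma collects standard consequences; compare \cite{SC,Biane}.

\begin{lemma}\label{lem:omega}
The function $\omega$ is bounded on bounded sets, and it extends continuously and injectively to $\mathbb C^+\cup(0,\infty)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item for $s>0$ we have $\int|t-\omega(s)|^{-2}d\nu(t)\le1$, with equality if $\Im\omega(s)>0$;
\item $\Re\omega$ is nondecreasing on $(0,\infty)$, and $\Im\omega(s)\le\Im\omega(s+i\eta)$ for all $s,\eta>0$.
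\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mp2}, $|\omega(z)|\to\infty$ forces $|z|\to\infty$. By \cite[Theorem~1.1]{SC}, $v$ extends continuously to $\mathbb R\setminus\{0\}$. Its boundary values are nonzero by the boundedness of $\omega$, so $\omega$ extends as well.

Equation~\eqref{eq:im} shows that $\int|t-\omega(z)|^{-2}d\nu(t)<1$ on $\mathbb C^+$. Part (a) follows from Fatou's lemma and from letting $z\to s$ in \eqref{eq:im}. By \eqref{eq:mp2},
\[
\frac{\zeta-\xi}{\omega(\zeta)-\omega(\xi)}=1-\int\frac{d\nu(t)}{\{t-\omega(\zeta)\}\{t-\omega(\xi)\}},\qquad\zeta\ne\xi\in\mathbb C^+,
\]
and the integral has modulus less than one by the Cauchy--Schwarz inequality. Hence $|\zeta-\xi|\le2|\omega(\zeta)-\omega(\xi)|$, which gives injectivity up to the boundary. Letting $\xi\to\zeta$ gives $\Re\omega'>0$ on $\mathbb C^+$. So $\Re\omega$ increases along horizontal lines and $\Im\omega$ increases along vertical lines, and (b) follows by continuity.
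\end{proof}

Fix $\theta\in(0,t_*]$ and set
\[
E_+=\{s>0:\Im\omega(s)>0\},\qquad E_\theta=\{s>0:\omega(s)=\theta\},\qquad k_0=\gamma\sQ(\{0\}).
\]
The set $E_\theta$ has at most one point. Let $E$ be the union of $E_+$, $E_\theta$ and, if $k_0>0$, the point $0$. For $s\in E$ define
\[
\bigl(a_1(s),a_2(s)\bigr)=
\begin{cases}
\bigl(\Re\omega(s),\,|\omega(s)|^2\bigr),&s>0,\\
(-k_0/2,\,0),&s=0,
\end{cases}
\qquad P_s(t)=t^2-2a_1(s)t+a_2(s).
\]
Thus $P_s(t)=|t-\omega(s)|^2$ for $s>0$, and $P_0(t)=t(t+k_0)$. Finally, put $q(s)=P_s(\theta)$.

\begin{lemma}\label{lem:mono}
The measures $\sN_\theta$ and $\sQ$ are concentrated on $E$, and
\begin{equation}\label{eq:qN}
\theta\gamma\,\sQ=q\,\sN_\theta .
\end{equation}
The functions $a_1$ and $a_2$ are bounded and nondecreasing on $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:QN} and \eqref{eq:Ntheta}, $m_{\sQ}$ extends continuously to $(0,\infty)$, and $m_{\sN_\theta}$ extends continuously to $(0,\infty)\setminus E_\theta$. On these sets, respectively, Stieltjes inversion gives
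\begin{equation}\label{eq:dens}
\gamma\sQ(ds)=\frac{\Im\omega(s)}{\pi s}\,ds,\qquad\sN_\theta(ds)=\frac{\theta\,\Im\omega(s)}{\pi s\,|\theta-\omega(s)|^2}\,ds .
\end{equation}
As $q=0$ on $E_\theta$, this proves \eqref{eq:qN} on $(0,\infty)$. Next, $\omega(z)=z+\gamma zm_{\sQ}(z)$ gives $\omega(i\eta)\to-k_0$ as $\eta\downarrow0$. Therefore $\sN_\theta(\{0\})=k_0/(\theta+k_0)$, which proves \eqref{eq:qN} at zero. Both measures are concentrated on $E$, and boundedness of $a_1,a_2$ follows from Lemma~\ref{lem:omega}.

If $k_0>0$, letting $z=i\eta\to0$ in \eqref{eq:mp} gives $\gamma\int t(t+k_0)^{-1}dH(t)=1$. Together with Lemma~\ref{lem:omega}(a), we obtain
\begin{equation}\label{eq:norm}
\int\frac{d\nu}{P_s}\le1\quad(s\in E),\qquad\text{with equality for }s\notin E_\theta.
\end{equation}

Let $s<s'$ belong to $E$. If $s>0$, then $a_1(s)\le a_1(s')$ by Lemma~\ref{lem:omega}(b). Suppose that $s=0$ and $a_1(s')<a_1(0)$. Then $a_1(s')<0$, so $s'\notin E_\theta$, and $P_{s'}>P_0$ on $(0,\infty)$. This contradicts \eqref{eq:norm}. Hence $a_1$ is nondecreasing.

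If $s\in E_\theta$, then $a_2(s')\ge a_1(s')^2\ge\theta^2=a_2(s)$. If $s\notin E_\theta$ and $a_2(s')<a_2(s)$, then $P_{s'}<P_s$ on $(0,\infty)$ because $a_1(s')\ge a_1(s)$. This gives $\int d\nu/P_{s'}>1$, again contradicting \eqref{eq:norm}.
\end{proof}

The next proposition is the central estimate. Define
\[
\sJ_\theta=\theta\gamma\,(\sN_\theta\otimes\sQ-\sQ\otimes\sN_\theta).
\]

\begin{proposition}\label{prop:key}
For every $\theta\in[0,t_*]$ there is $d_\theta\in[0,t_*]$ such that
\[
\int_{\Delta^c}\frac{d|\sJ_\theta|(s,t)}{|s-t|}\le5d_\theta+3\theta,\qquad
\int_{\Delta^c}\frac{d\sJ_\theta(s,t)}{s-t}=\theta-d_\theta .
\]
\end{proposition}

\begin{proof}
For $\theta=0$ take $d_\theta=0$. Let $\theta>0$ and write $m=m_{\sN_\theta}$. By \eqref{eq:qN},
\begin{equation}\label{eq:Jq}
\sJ_\theta(ds,dt)=-\{q(s)-q(t)\}\,\sN_\theta(ds)\,\sN_\theta(dt).
\end{equation}
For a bounded Borel function $u$ on $E$ and $\eta>0$, put
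\begin{align*}
I_\eta(u)&=\iint\frac{\{u(s)-u(t)\}(s-t)}{(s-t)^2+\eta^2}\,d\sN_\theta(s)\,d\sN_\theta(t)
=-2\int u(s)\Re m(s+i\eta)\,d\sN_\theta(s),\\
d(\eta)&=\frac\theta\pi\int_{\mathbb R}|m(s+i\eta)|^2\,\Im\omega(s+i\eta)\,ds .
\end{align*}
The functional $I_\eta$ is linear and vanishes on constants. Let $\underline d=\liminf_{\eta\downarrow0}d(\eta)$.

\medskip\noindent\textbf{Step 1: $0\le d(\eta)\le t_*$.}
Let $z=s+i\eta$ and $\omega=\omega(z)$. Since $1/m(z)=\theta z/\omega-z$, equation \eqref{eq:mp} gives
\[
\Im m(z)=|m(z)|^2\left\{\eta+\theta\gamma\,\Im\omega\int\frac{t\,dH(t)}{|t-\omega|^2}\right\}.
\]
On the other hand, \eqref{eq:im} gives
\[
\theta\,\Im\omega=\theta\eta+\theta\gamma\,\Im\omega\int\frac{t^2\,dH(t)}{|t-\omega|^2}.
\]
Hence $\theta|m(z)|^2\Im\omega\le t_*\Im m(z)$. The claim follows from $\int_{\mathbb R}\Im m(s+i\eta)\,ds=\pi$.

\medskip\noindent\textbf{Step 2: $I_{2\eta}(q)=d(\eta)-\theta$.}
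By \eqref{eq:QN} and \eqref{eq:Ntheta},
\[
|m(z)|^2\,\Im\omega=\Bigl|\frac\omega z\Bigr|^2\Im\frac1{\theta-\omega}=\Im\Bigl[m(z)\,\overline{\{1+\gamma m_{\sQ}(z)\}}\Bigr].
\]
We integrate over $s$, using Fubini's theorem and the residue formula
\[
\int_{\mathbb R}\frac{ds}{(t-s-i\eta)(t'-s+i\eta)}=\frac{2\pi i}{t'-t+2i\eta}.
\]
This yields
\[
d(\eta)=\theta+2\theta\gamma\iint\frac{t'-t}{(t'-t)^2+4\eta^2}\,d\sN_\theta(t)\,d\sQ(t'),
\]
and the last term equals $I_{2\eta}(q)$ by \eqref{eq:qN}.

\medskip\noindent\textbf{Step 3: the function $\phi=a_2-\theta a_1$ satisfies $I_\eta(\phi)\le2\{\underline d\,d(\eta)\}^{1/2}$.}
On $E_\theta$ we have $\phi=0$. If $0\in E$, then $\phi(0)=\theta k_0/2>0$ and $\Re m(i\eta)\ge0$, so the contribution of this point to $I_\eta(\phi)$ is nonpositive. For $s\in E_+$, \eqref{eq:Ntheta} gives $\Re m(s)=-\phi(s)/\{sq(s)\}$. By \eqref{eq:dens}, therefore,
\[
\phi(s)\,\sN_\theta(ds)=-\frac\theta\pi\,\Re m(s)\,\Im\omega(s)\,ds\qquad\text{on }E_+.
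\]
It follows that
\[
I_\eta(\phi)\le\frac{2\theta}\pi\int_{E_+}|m(s)|\,|m(s+i\eta)|\,\Im\omega(s)\,ds .
\]
By Lemma~\ref{lem:omega}(b) and by Fatou's lemma, respectively,
\[
\frac\theta\pi\int_{E_+}|m(s+i\eta)|^2\,\Im\omega(s)\,ds\le d(\eta),\qquad
\frac\theta\pi\int_{E_+}|m(s)|^2\,\Im\omega(s)\,ds\le\underline d .
\]
The Cauchy--Schwarz inequality completes this step.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $W=a_2+2\theta a_1$. Since $q=\theta^2-2\theta a_1+a_2$, Lemma~\ref{lem:mono} shows that $W$ is nondecreasing and that
\[
|q(s)-q(t)|\le|W(s)-W(t)|,\qquad s,t\in E.
\]
Moreover, $W=4\phi-3q+3\theta^2$. Steps 2 and 3 therefore give
\begin{equation}\label{eq:W}
I_\eta(W)\le8\{\underline d\,d(\eta)\}^{1/2}-3d(\eta/2)+3\theta ,
\end{equation}
and the right-hand side is bounded in $\eta$ by Step 1. By \eqref{eq:Jq} and monotone convergence,
\[
\int_{\Delta^c}\frac{d|\sJ_\theta|(s,t)}{|s-t|}\le\lim_{\eta\downarrow0}I_\eta(W)<\infty .
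\]
Dominated convergence now gives $I_\eta(q)\to-\int_{\Delta^c}(s-t)^{-1}d\sJ_\theta$. By Step 2, $d(\eta)$ converges to a limit $d_\theta=\underline d\in[0,t_*]$, and the second assertion holds. Letting $\eta\downarrow0$ in \eqref{eq:W} proves the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\sJ=\int\sJ_\theta\,dG(\theta)=\gamma(\sC\otimes\sQ-\sQ\otimes\sC)=\gamma\{\rho(s)-\rho(t)\}\,(\mu\otimes\mu).
\]
This measure vanishes on $\Delta$. The function
\[
\theta\mapsto\theta-d_\theta=\lim_{\eta\downarrow0}\int\frac{s-t}{(s-t)^2+\eta^2}\,d\sJ_\theta(s,t)
\]
is a bounded pointwise limit of continuous functions, so $\bar d=\int d_\theta\,dG(\theta)\in[0,t_*]$ is well defined. Testing $\sJ/(s-t)$ against continuous functions with compact support in $\Delta^c$, we obtain from Proposition~\ref{prop:key} that
\begin{equation}\label{eq:off}
\gamma\int|\kappa|\,d(\mu\otimes\mu)=\int_{\Delta^c}\frac{d|\sJ|(s,t)}{|s-t|}\le5\bar d+3\int t\,dG(t).
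\end{equation}
Thus $\sK$ is a finite signed measure. By dominated convergence, $\sK(\Delta^c)=\int t\,dG-\bar d$. The total mass of $\sK$ is $\sC([0,M])=\int t\,dG$, and hence $\sK(\Delta)=\bar d$.

The identification of $\sK$ with $B$ is algebraic, as in \cite{SKD}. For bounded Borel $F$, the definition \eqref{eq:K} gives
\[
\int F\,d\sK=\int F(t,t)\,d\sC(t)+\int_{\Delta^c}\frac{F(s,t)-F(t,t)}{s-t}\,d\sJ(s,t).
\]
For $F(s,t)=r_\zeta(s)r_\xi(t)$ with $\zeta\ne\xi$, the quotient equals $-r_\zeta(s)r_\zeta(t)r_\xi(t)$. Hence
\begin{align*}
\int F\,d\sK&=\{1+\gamma m_{\sQ}(\zeta)\}\int r_\zeta r_\xi\,d\sC-\gamma m_{\sC}(\zeta)\int r_\zeta r_\xi\,d\sQ\\
&=\frac{m_{\sC}(\zeta)\{1+\gamma m_{\sQ}(\xi)\}-m_{\sC}(\xi)\{1+\gamma m_{\sQ}(\zeta)\}}{\zeta-\xi}.
\end{align*}
By \eqref{eq:QN} and \eqref{eq:Ntheta}, this is the right-hand side of \eqref{eq:L}. The uniqueness in Proposition~\ref{prop:known}(c) proves \eqref{eq:rep}, and with it $\|B\|\le\|\sK\|_{\TV}$.

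Finally, let $g$ be continuous and put $g_u(s)=g(s)e^{ius}$. By dominated convergence,
\[
\int_\Delta|g(s)|^2\,d\sK(s,t)=\lim_{U\to\infty}\frac1{2U}\int_{-U}^UB(g_u,\overline{g_u})\,du .
\]
Since $B_n(g_u,\overline{g_u})\ge0$ for all $n$, the restriction of $\sK$ to $\Delta$ is nonnegative. Taking $g=1$ gives $\sK(\Delta)\le\|B\|$. Also $\int t\,dG=B(1,1)\le\min\{\|B\|,t_*\}$. Adding $\sK(\Delta)=\bar d\le t_*$ to \eqref{eq:off} proves \eqref{eq:tv}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:disc} and Corollary~\ref{cor:pcr}}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix a realization for which the hypotheses and Proposition~\ref{prop:known} hold, and write $\varphi_n=\varphi_{f_n}$ and $\varphi=\varphi_f$. On $(0,M]$ we have $\sN\ll\sC\le\mu$, because $\sN_0=\delta_0$. Moreover, $\varphi_n(s_n)\to1$ and $s_nf_n(s_n)^2\to0$ whenever $s_n\to0$, because the filters are bounded. The extended continuous mapping theorem \cite[Theorem~1.11.1]{VW} therefore gives, for every real continuous $g$,
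\[
\int sf_n^2\,d\sQ_n\to\int sf^2\,d\sQ,\qquad\int(\varphi_n-g)^2\,d\sN_n\to\int(\varphi-g)^2\,d\sN .
\]
The triangle inequality for the seminorm $B_n(\cdot,\cdot)^{1/2}$ yields
\[
\bigl|B_n(\varphi_n,\varphi_n)^{1/2}-B_n(g,g)^{1/2}\bigr|\le\|\Sigma_n\|^{1/2}\|\varphi_n-g\|_{L^2(\sN_n)} .
\]
Consequently,
\[
\limsup_n\bigl|B_n(\varphi_n,\varphi_n)^{1/2}-B(g,g)^{1/2}\bigr|\le\sup_n\|\Sigma_n\|^{1/2}\,\|\varphi-g\|_{L^2(\sN)} .
\]
Let $g$ run through a uniformly bounded sequence of continuous functions converging to $\varphi$ almost everywhere with respect to $\mu+\sN$. The right-hand side tends to zero. By \eqref{eq:K}, both marginals of the finite measure $|\sK|$ are absolutely continuous with respect to $\mu$, so $B(g,g)\to\int\varphi(s)\varphi(t)\,d\sK(s,t)$. The theorem now follows from \eqref{eq:bv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pcr}]
By \eqref{eq:dens}, $\sQ$ has no atom at $c$, so Theorem~\ref{thm:disc} applies with $f(s)=s^{-1}\mathbf 1\{s\ge c\}$. If $\Im v(c)>0$, then \eqref{eq:dens} shows that no $\sN_\theta$ has an atom at $c$. In addition, $\Fb$ has a positive continuous density near $c$, so the empirical quantiles $c_n$ converge to $c$.
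\end{proof}

\subsection{Proofs of Theorem~\ref{thm:oracle} and Corollary~\ref{cor:ridge}}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
(a) Write $\langle\psi\rangle=\int\psi\,d\Fb$. On $C^1([0,M];\mathbb C)$ consider the bounded bilinear form
\[
\mathcal R(\psi,\chi)=\tau^2B\bigl(\langle\psi\rangle-sf_\psi,\langle\chi\rangle-sf_\chi\bigr)+\sigma^2\langle\psi\rangle\langle\chi\rangle+\sigma^2\gamma\int sf_\psi f_\chi\,d\sQ .
\]
If $\psi$ is real and $\langle\psi\rangle=1$, then $\mathcal R(\psi,\psi)=R(f_\psi)+\sigma^2$. For $\psi=r_\zeta$ we have
\[
\langle\psi\rangle=v(\zeta),\qquad f_\psi=v(\zeta)r_\zeta,\qquad\langle\psi\rangle-sf_\psi=-\zeta v(\zeta)r_\zeta .
\]
By \eqref{eq:QN}, for $\zeta\ne\xi$,
\[
1+\gamma\int s\,r_\zeta r_\xi\,d\sQ=\frac{\omega(\zeta)-\omega(\xi)}{\zeta-\xi}.
\]
Combining this with \eqref{eq:L} and \eqref{eq:Y}, we obtain
\[
\mathcal R(r_\zeta,r_\xi)=\frac{\omega(\zeta)-\omega(\xi)}{\zeta-\xi}\int\frac{d\Lambda(t)}{\{t-\omega(\zeta)\}\{t-\omega(\xi)\}}
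=\frac{m_{\sY}(\zeta)-m_{\sY}(\xi)}{\zeta-\xi}=\int r_\zeta r_\xi\,d\sY .
\]
The identity extends to $\zeta=\xi$ by continuity. Expanding $r_\zeta$ at $\zeta=\infty$ shows that the closed span of these functions in $C^1$ contains the polynomials, so it is all of $C^1$. This proves \eqref{eq:diag}. On polynomials, the map $\psi\mapsto f_\psi$ annihilates constants and lowers every positive degree by exactly one. This gives the second assertion.

(b) Every bounded Borel filter is a bounded $\mu$-almost everywhere limit of polynomials, and $R$ is continuous along such sequences by Theorem~\ref{thm:main} and \eqref{eq:K}. Hence the three infima agree. Polynomials are also dense in $L^2(\sY+\Fb)$. By (a), therefore,
\[
\inf_fR(f)+\sigma^2=\inf\left\{\int\psi^2\,d\sY:\ \psi\in L^2(\sY+\Fb),\ \int\psi\,d\Fb=1\right\}.
\]
By the Cauchy--Schwarz inequality, the right-hand side is at least $(\int\Gamma^{-1}d\Fb)^{-1}$. For the converse, let $\epsilon>0$ and $c_\epsilon=\{\int(\Gamma+\epsilon)^{-1}d\Fb\}^{-1}$. Take $\psi=c_\epsilon/(\Gamma+\epsilon)$ on the domain of $\Gamma$ and $\psi=0$ elsewhere. Then $\int\psi\,d\Fb=1$ and $\int\psi^2\,d\sY\le c_\epsilon$. Letting $\epsilon\downarrow0$ proves \eqref{eq:Rstar}.

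(c) Expand the square and use $\int\psi\psi_\star\,d\sY=\int\psi_\star^2\,d\sY=R_\star+\sigma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ridge}]
In case (a), let $\psi(s)=c/(s+\lambda)$ with $c$ chosen so that $\int\psi\,d\Fb=1$. Then $f_\psi(s)=(s+\lambda)^{-1}$.

In case (b), the Bai--Yin theorem \cite{BY} gives $\lambda_{\min}(Z_nZ_n^\top/n)\to(1-\sqrt\gamma)^2$ almost surely. Hence the spectrum of $\underline S_n$ eventually lies in some interval $[\delta,M]$ with $\delta>0$, and $\Fb$ and $\sY$ are supported there. Put $\lambda=0$, and let $\psi\in C^1([0,M])$ equal $c/s$ on $[\delta,M]$, normalized as before. Then $f_\psi(s)=1/s$ on $[\delta,M]$. So $\hat\beta(f_\psi)$ is eventually the minimum-norm interpolator, and its risk converges to $R(f_\psi)$.

In both cases $\sY\ne0$ and $\psi>0$ on $\supp\sY$. By \eqref{eq:diag}, optimality of $f_\psi$ therefore forces $R_\star+\sigma^2>0$. Theorem~\ref{thm:oracle}(c) then shows that $f_\psi$ is optimal if and only if
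\[
\sY=c'(s+\lambda)\Fb\qquad\text{for some }c'>0.
\]
By \eqref{eq:mp}, the Stieltjes transform of $(s+\lambda)\Fb$ is
\[
1+(z+\lambda)v(z)=m_{\gamma tH+\lambda\delta_0}(\omega(z)).
\]
Since $\omega(\mathbb C^+)$ is open, \eqref{eq:Y} shows that optimality is equivalent to $\Lambda=c'(\gamma tH+\lambda\delta_0)$. This means that $\sigma^2=c'\lambda$ and that $\tau^2G=c'\gamma H$ on $(0,\infty)$. Both assertions follow, since $G$ and $H$ have no mass at zero in case (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

For the lower bound we place the Haar prior on $O$. Orthogonal invariance yields a variational inequality for the posterior mean of the signal. The following deterministic lemma converts this inequality into the statement that the posterior mean is nearly a spectral estimator.

\begin{lemma}\label{lem:align}
Let $m\in\mathbb N$ and $k=m^2$, and let $I_1,\dots,I_k$ be consecutive disjoint intervals of length $\delta$. Let $S$ and $A$ be symmetric operators on a Euclidean space $\mathcal H$, with $0\preceq A\preceq\alpha I$ and with the spectrum of $S$ contained in $\bigcup_jI_j$. Suppose that $u,b\in\mathcal H$ satisfy
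\begin{equation}\label{eq:var}
\langle u,Vb-b\rangle\le\tr\{A(VSV^\top-S)\}\qquad\text{for every orthogonal }V.
\end{equation}
Denote by $u^{(j)},b^{(j)}$ their components in the spectral subspace $\mathcal H_j$ of $S$ belonging to $I_j$. Then
\[
\sum_j\Bigl(\|u^{(j)}\|\,\|b^{(j)}\|-\langle u^{(j)},b^{(j)}\rangle\Bigr)\le\frac{3\alpha k\delta+4\|u\|\,\|b\|}m .
\]
\end{lemma}

\begin{proof}
Discard the trivial subspaces and number the others $\mathcal H_1,\dots,\mathcal H_{k'}$ in increasing order. Let $c_j$ be the midpoint of the corresponding interval, so that $c_{j+m}-c_j\ge m\delta$. Let $\alpha_j^+$ and $\alpha_j^-$ be the maximum and minimum of $\langle e,Ae\rangle$ over unit vectors $e\in\mathcal H_j$, attained at $e_j^+$ and $e_j^-$.

First let $V$ act on each $\mathcal H_j$ as the identity or as a reflection in a hyperplane, chosen so that $\langle u^{(j)},Vb^{(j)}\rangle=\|u^{(j)}\|\|b^{(j)}\|$. On $\mathcal H_j$, the operator $VSV^\top-S$ has rank at most two, trace zero and norm at most $\delta$. By \eqref{eq:var}, the sum in the lemma is therefore at most
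\begin{equation}\label{eq:osc}
\delta\sum_{j=1}^{k'}(\alpha_j^+-\alpha_j^-)\le\delta m\alpha+\delta\sum_{j\le k'-m}(\alpha_{j+m}^+-\alpha_j^-)_+ .
\end{equation}

Split the indices $j\le k'-m$ with $\alpha_{j+m}^+>\alpha_j^-$ into two classes according to the parity of $\lceil j/m\rceil$. Within one class $\mathcal J$ the pairs $\{j,j+m\}$ are disjoint. Now let $V$ exchange $e_j^-$ and $e_{j+m}^+$ for every $j\in\mathcal J$, and let it fix the orthogonal complement of these vectors. If $\bar S$ denotes the operator equal to $c_jI$ on $\mathcal H_j$, then
\[
\tr\{A(V\bar SV^\top-\bar S)\}=-\sum_{j\in\mathcal J}(c_{j+m}-c_j)(\alpha_{j+m}^+-\alpha_j^-).
\]
We have $\|S-\bar S\|\le\delta/2$, and $V-I$ has rank $|\mathcal J|\le k/2$. Hence $V(S-\bar S)V^\top-(S-\bar S)$ has rank at most $k$ and norm at most $\delta$. So \eqref{eq:var} implies
\[
m\delta\sum_{j\in\mathcal J}(\alpha_{j+m}^+-\alpha_j^-)\le2\|u\|\,\|b\|+\alpha k\delta .
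\]
Insert this bound for both classes into \eqref{eq:osc}, and note that $\delta m\alpha=\alpha k\delta/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For the upper bound, fix a polynomial filter $f$. By orthogonal equivariance, the risk of the predictor $x_0^\top\hat\beta(f)$ equals $\E\,\mathrm R_n(f)$ for every $O$. By \eqref{eq:bv}, $\mathrm R_n(f)$ is bounded by a fixed polynomial in $\|S_n\|$. For Gaussian matrices, $\|Z_n\|^2/n$ converges to $(1+\sqrt\gamma)^2$ in probability and has bounded moments of every order \cite{DS}. Hence $\E\,\mathrm R_n(f)\to R(f)$. By Theorem~\ref{thm:oracle}(b), the limit superior of the minimax risk is at most $R_\star$. We prove the lower bound in five steps.

\medskip\noindent\textbf{Step 1: reductions.}
Let $O$ be Haar distributed, and put $\Sigma=O\Sigma_nO^\top$ and $\beta=O\beta_n$. We include the test observation in the sample as its first element and rename $n+1$ as $n$, which does not affect Assumption~\ref{ass}. Thus $X=Z_n\Sigma^{1/2}$ and $y=X\beta+\varepsilon$, with $O,Z_n,\varepsilon$ independent. Define
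\[
\mathcal M_n=\E\bigl[(y_1-\E[y_1\mid X,y_2,\dots,y_n])^2\bigr].
\]
The minimax risk is at least $\mathcal M_n-\sigma^2$, so it suffices to show $\liminf_n\mathcal M_n\ge R_\star+\sigma^2$.

We may assume that every $\Sigma_n$ is invertible. Indeed, fix $n$ and replace $\Sigma_n$ by $\Sigma_n+\epsilon I$, obtaining data $(X^\epsilon,y^\epsilon)$ and a value $\mathcal M_n^\epsilon$. As $\epsilon\downarrow0$, these data converge to $(X,y)$ in $L^2$. The conditional expectation in $\mathcal M_n$ can be approximated in $L^2$ by bounded continuous functions of the data, so $\limsup_{\epsilon\downarrow0}\mathcal M_n^\epsilon\le\mathcal M_n$. Choose $\epsilon_n\to0$ with $\mathcal M_n^{\epsilon_n}\le\mathcal M_n+1/n$. The modified model has the same $\gamma,H,G,\tau$, and from now on $M$ refers to it.

\medskip\noindent\textbf{Step 2: a Cram\'er--Rao bound.}
Put
\[
\bar\beta=\E[\beta\mid X,y],\qquad\tilde y=\frac y{\sqrt n},\qquad h=\frac{X\bar\beta}{\sqrt n},\qquad e=\tilde y-h=\frac{\E[\varepsilon\mid X,y]}{\sqrt n}.
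\]
Let $g=\E[y_1\mid X,y_2,\dots,y_n]$. Since $\varepsilon_1$ is independent of $(X,\beta,y_2,\dots,y_n)$,
\[
\sigma^2=\E[\varepsilon_1(y_1-g)]=\E\bigl[\E[\varepsilon_1\mid X,y]\,(y_1-g)\bigr].
\]
The Cauchy--Schwarz inequality and the exchangeability of the observations give $\sigma^4\le\mathcal M_n\,\E\|e\|^2$. By \eqref{eq:Rstar}, it remains to prove
\begin{equation}\label{eq:goal}
\limsup_n\E\|e\|^2\le\sigma^4\int\Gamma^{-1}\,d\Fb .
\end{equation}

\medskip\noindent\textbf{Step 3: spectral blocks.}
Choose $\delta_0>0$ such that none of the points $\delta_0+jM/m^2$, with integers $j\ge0$ and $m\ge1$, is an atom of $\sY$. This excludes only countably many values of $\delta_0$. Fix $m$, and put $k=m^2$, $\delta=M/k$ and
\[
I_0=[0,\delta_0),\qquad I_j=\bigl[\delta_0+(j-1)\delta,\ \delta_0+j\delta\bigr),\quad1\le j\le k .
\]
With probability tending to one, these intervals cover the spectra of $S_n$ and $\underline S_n$. A superscript $(j)$ denotes the projection onto the spectral subspace for $I_j$, taken with respect to $\underline S_n$ for vectors in $\mathbb R^n$ and with respect to $S_n$ for vectors in $\mathbb R^p$.

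The law of $(\underline S_n,X\beta)$ does not depend on $O$. Proposition~\ref{prop:known}, the convergence of the spectral measure of $\underline S_n$, and uniform integrability give the following limits in $L^1$:
\[
\frac{\|(X\beta)^{(j)}\|^2}n\to\tau^2\int_{I_j}s\,d\sN(s),\qquad
\frac{\|\varepsilon^{(j)}\|^2}n\to\sigma^2\Fb(I_j),\qquad
\frac{\langle\varepsilon^{(j)},X\beta\rangle}n\to0 .
\]
For the last two limits we also use that the variances given $(X,\beta)$ are $O(n^{-1}(1+\|S_n\|))$. Conditional expectation given $(X,y)$ preserves $L^1$ convergence to constants. Together with Jensen's inequality for the third statement, this yields
\begin{equation}\label{eq:blocks}
\|\tilde y^{(j)}\|^2\to\sY(I_j),\qquad
\langle e^{(j)},\tilde y^{(j)}\rangle\to\sigma^2\Fb(I_j),\qquad
\bigl(\|h^{(j)}\|-\|\tilde y^{(j)}\|\bigr)_+\to0
\end{equation}
in probability.

\medskip\noindent\textbf{Step 4: the posterior mean is nearly spectral.}
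Put $b=X^\top y/n$. Up to a term that depends only on $\|y\|$, the log-density of $(X,y)$ given $O$ is
\[
\mathcal L_O(X,y)=-\frac n2\tr\bigl\{S_n(\Sigma^{-1}+\sigma^{-2}\beta\beta^\top)\bigr\}+\frac n{\sigma^2}\langle b,\beta\rangle .
\]
For $V\in\mathsf O(p)$, replacing $X$ by $XV^\top$ replaces $(S_n,b)$ by $(VS_nV^\top,Vb)$. By Haar invariance, this leaves $\int e^{\mathcal L_O}\,dO$ unchanged. Hence $\exp\{\mathcal L_O(XV^\top,y)-\mathcal L_O(X,y)\}$ has posterior mean one. Jensen's inequality shows that, for all $(X,y)$ and all $V$,
\begin{equation}\label{eq:jensen}
\frac2{\sigma^2}\langle\bar\beta,Vb-b\rangle\le\tr\{A(VS_nV^\top-S_n)\},\qquad A=\E[\Sigma^{-1}+\sigma^{-2}\beta\beta^\top\mid X,y].
\end{equation}

Let $\mathcal H$ be the spectral subspace of $S_n$ for $I_1\cup\dots\cup I_k$. Every unit vector $w\in\mathcal H$ has the form $X^\top\xi/\sqrt n$ with $\|\xi\|^2\le1/\delta_0$. Since $X\Sigma^{-1}X^\top=Z_nZ_n^\top$, it follows that
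\[
\langle w,Aw\rangle\le\frac{\E[\|Z_n\|^2/n\mid X,y]}{\delta_0}+\frac{\|\beta_n\|^2}{\sigma^2}.
\]
The right-hand side converges in probability to a constant. Also $\|\bar\beta\|\le\|\beta_n\|$, and $\|b\|\le\|S_n\|^{1/2}\|\tilde y\|$ is bounded by a constant with probability tending to one.

In what follows, $C$ denotes constants that may depend on $\delta_0$ but not on $m$ or $n$. We use \eqref{eq:jensen} for those $V$ that fix $\mathcal H^\perp$ pointwise, and apply Lemma~\ref{lem:align} on $\mathcal H$ to the compressions of $S_n$ and $A$. Since $k\delta=M$, we obtain with probability tending to one
\[
\sum_{j=1}^k\Bigl(\|\bar\beta^{(j)}\|\,\|b^{(j)}\|-\langle\bar\beta^{(j)},b^{(j)}\rangle\Bigr)\le\frac Cm .
\]
Now $h^{(j)}=X\bar\beta^{(j)}/\sqrt n$ and $b^{(j)}=X^\top\tilde y^{(j)}/\sqrt n$. For $j\ge1$, therefore,
\[
\langle h^{(j)},\tilde y^{(j)}\rangle=\langle\bar\beta^{(j)},b^{(j)}\rangle,\qquad
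\|h^{(j)}\|\,\|\tilde y^{(j)}\|\le(1+\delta/\delta_0)^{1/2}\,\|\bar\beta^{(j)}\|\,\|b^{(j)}\|.
\]
As $\delta=M/m^2$, we conclude that with probability tending to one
\begin{equation}\label{eq:aligned}
\sum_{j=1}^k\Bigl(\|h^{(j)}\|\,\|\tilde y^{(j)}\|-\langle h^{(j)},\tilde y^{(j)}\rangle\Bigr)\le\frac Cm .
\end{equation}

\medskip\noindent\textbf{Step 5: proof of \eqref{eq:goal}.}
Since $e^{(j)}=\tilde y^{(j)}-h^{(j)}$, Pythagoras' theorem gives, with the convention $0/0=0$,
\begin{equation}\label{eq:pyth}
\|e^{(j)}\|^2=\frac{\langle e^{(j)},\tilde y^{(j)}\rangle^2}{\|\tilde y^{(j)}\|^2}+\dist\bigl(h^{(j)},\mathbb R\tilde y^{(j)}\bigr)^2 .
\end{equation}
If $\sY(I_j)=0$, then $\|e^{(j)}\|\to0$ in probability by \eqref{eq:blocks}. Otherwise, by \eqref{eq:blocks} and the Cauchy--Schwarz inequality, the first term in \eqref{eq:pyth} converges in probability to
\[
\sigma^4\,\frac{\Fb(I_j)^2}{\sY(I_j)}\le\sigma^4\int_{I_j}\Gamma^{-1}\,d\Fb .
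\]
For $j=0$, the second term is at most $\|h^{(0)}\|^2\le\delta_0\|\beta_n\|^2$. For $j\ge1$ we use that any two vectors $a,c$ satisfy
\[
\dist(a,\mathbb Rc)^2\le2\bigl(\|a\|\,\|c\|-\langle a,c\rangle\bigr)+4\|a\|\,\bigl(\|a\|-\|c\|\bigr)_+ ,
\]
which follows from $\sin^2\vartheta\le2(1-\cos\vartheta)$. By \eqref{eq:blocks} and \eqref{eq:aligned}, the second terms for $j\ge1$ sum to at most $C/m+o_{\mathbb P}(1)$. Altogether,
\[
\|e\|^2\le\sigma^4\int\Gamma^{-1}\,d\Fb+\tau^2\delta_0+\frac Cm+o_{\mathbb P}(1).
\]
The variables $\|e\|^2\le\E[\|\varepsilon\|^2/n\mid X,y]$ are uniformly integrable, so the same bound without the last term holds for $\limsup_n\E\|e\|^2$. Letting first $m\to\infty$ and then $\delta_0\downarrow0$ proves \eqref{eq:goal}, and hence the theorem.
\end{proof}

\end{document}
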